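\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Convergence of T\^{a}tonnement\\
in Nested CES-Leontief Fisher Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T\^{a}tonnement moves each price in the direction of the excess demand for
its good. Avigdor-Elgrabli, Rabani, and Yadgar proved that in a Fisher market
with nested CES-Leontief utilities, a discrete version with a fixed step size
reaches a $\delta$-approximate equilibrium in $O(1/\delta^3)$ steps. We give
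a short, self-contained proof. The ratio of an agent's utilities at two price
vectors is a power mean, both of ratios of quantities and of ratios of costs.
Three applications of this fact replace the Hessian estimates, the price
invariant, and the induction over phases in the original argument. The proof
works from any strictly positive initial prices and improves the bound to
$O(1/\delta^2)$ steps.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Walras~\cite{Wal74} suggested that a market can find its equilibrium by trial
and error, with each price reacting only to the imbalance in its own good.
The same idea gives a protocol for sharing resources among users who do not
reveal their preferences. Such users often choose among bundles of
complementary resources, and this is what nested CES-Leontief utilities
model. The process is known to converge for these utilities, but the analysis
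is long. This paper shows that a few elementary inequalities suffice.

\paragraph{Our results.}
The process has a fixed step size $\veps>0$ and updates the price of good $j$
by
\begin{equation}\label{eq: rule}
p_j^{t+1}=p_j^t\cdot\left(1+\veps z_j(p^t)\right),
\end{equation}
where $z_j$ is the excess demand. The main theorem of Avigdor-Elgrabli,
Rabani, and Yadgar~\cite[Theorem 22]{ARY14} gives constants
$\kappa_1,\kappa_2$, depending only on the market, such that for
$\veps\le 1/\kappa_1$ the process is at a $\delta$-approximate equilibrium at
every time $T\ge\kappa_2\ln(1/p^0_{\min})/(\veps^2\delta^3)$. Here
$p^0_{\min}$ is the smallest initial price. We prove the same conclusion, for
the same process and markets, at every time
$$
T\ge\frac{\kappa_2\ln(1/p^0_{\min})}{\veps\,\delta^2}
$$
(Theorem~\ref{thm: main}). Throughout, $\delta\in(0,1]$; the remark after the
theorem explains why both bounds need $\delta$ to be bounded.
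Section~\ref{sec: additional} estimates the constants in terms of the input,
and shows that when the bundles are complements, every $\veps\in(0,1)$ works.

\paragraph{Markets.}
In a Fisher market, agents spend fixed budgets on divisible goods. A Leontief
utility asks for goods in fixed proportions. A CES (constant elasticity of
substitution) utility has a parameter $\rho$; its arguments are substitutes
if $\rho>0$ and complements if $\rho<0$. A nested CES-Leontief utility is a
CES function of the amounts of several Leontief bundles, called
\emph{objects}. Equilibria of these markets are computed by the convex
program of Eisenberg and Gale~\cite{EG59,Eis61}. Equilibrium prices need not
be unique, and some of them may be zero.

\paragraph{T\^{a}tonnement.}
Cole and Fleischer~\cite{CF08} analyzed rule~\eqref{eq: rule}, with the
excess demand capped, under weak gross substitutes. Cheung et
al.~\cite{CCR12} extended this to a range of complementary and nested CES
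utilities. Cheung et al.~\cite{CCD13} interpreted an exponential rule, again
capped, as mirror descent on the Eisenberg-Gale dual. For that rule, an
$O(1/T)$ bound on the dual objective is known for Leontief
utilities~\cite{CCD13}, nested CES utilities~\cite{Che14}, and homothetic
utilities of bounded elasticity~\cite{GZG23}. Recently, Chu and
Li~\cite{CL26} gave a general analysis of the rule
$p_j^{t+1}\propto p_j^t(1+z_j)^\eta$ and applied it to CES markets. Its case
$\eta=1$ is~\eqref{eq: rule} with $\veps=1$, which Cheung et al.~\cite{CCT18}
had analyzed for complementary CES utilities. For rule~\eqref{eq: rule} with
a small step in nested CES-Leontief markets, the only earlier proof we know
is that of~\cite{ARY14}.

\paragraph{Discussion and comparison.}
The proof in~\cite{ARY14} shows that a lower bound on the costs of objects
persists if it holds initially. It then estimates the Hessian of the dual
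objective from both sides on the resulting region, and bootstraps a
multiplicative weights bound through phases of geometrically growing length.
We keep its outline: the dual objective decreases, a multiplicative weights
argument~\cite{AHK12} makes the optimality gap small, and a small gap implies
an approximate equilibrium. Each of the three steps is now a short
consequence of Lemma~\ref{lm: compare}. We never differentiate the dual
objective, bound the demand along the trajectory, or average the iterates.

Our model is the analysis of Cover's algorithm for log-optimal portfolios,
which is rule~\eqref{eq: rule} with $\veps=1$ and one object per agent.
Cover~\cite{Cov84} proved monotonicity by Jensen's inequality. Comparing the
gap with the one-step drop in relative entropy from an optimum goes back to
Csisz\'ar and Tusn\'ady~\cite{CT84}; see also~\cite{Ius92,Zha23}. The damped
update is the $\mathrm{EM}_\eta$ rule of Helmbold et al.~\cite{HSSW97}, and
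applying Jensen's inequality to its logarithm appears in the analysis of
Soft-Bayes~\cite{OLL17}. Bounding the gap from below by a separable function
weighted by equilibrium spending, as in Claim~\ref{cl: gap}, was done for
linear markets by Nan et al.~\cite{NGK24}.

What we add is the passage through the CES level, where for $\rho>0$ the
classical argument fails. For example, with $\veps=1$ and a single agent of
utility $(\sqrt{x_1}+\sqrt{x_2})^2$, the two prices swap forever.
Claim~\ref{cl: progress} shows that a small step restores the entropy
inequality, even when the demand is arbitrarily large.

\section{Fisher Markets}\label{sec: Fisher}

There are $m\ge2$ goods, with one unit of each. (The case of one good is
trivial.) There are $n$ agents, whose budgets $b_i>0$ sum to $1$. Agent $i$
has a nonempty finite set $\JJ_i$ of objects. Objects of different agents are
regarded as distinct, and $\sum_J$ ranges over the objects of all agents. One
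unit of object $J$ is made of $a_{Jj}\ge0$ units of each good $j$, where
these coefficients are not all zero. An agent who assembles $y_J$ units of
each of its objects gets utility
$$
u_i(y)=\Bigl(\sum_{J\in\JJ_i}(c_Jy_J)^\rho\Bigr)^{1/\rho},
\qquad c_J>0,\quad\rho\in(-\infty,0)\cup(0,1).
$$
For $\rho<0$, this is read as $0$ if one of the $y_J$ is $0$. These are the
utilities of~\cite[Section 5]{ARY14}; we do not need to normalize $a$ or $c$.

Let $B=\{p\in\RR_+^m:\ \sum_jp_j=1\}$. At prices $p$, a unit of object $J$
costs $\tilde p_J=\sum_ja_{Jj}p_j$. Call $p\in B$ \emph{admissible} if every
object has positive cost. At admissible prices, agent $i$ maximizes the
increasing, strictly concave function $\sum_{J\in\JJ_i}(c_Jy_J)^\rho/\rho$
subject to its budget. The partial derivatives blow up at zero, so the unique
optimum $y(p)$ is positive. It is characterized by two conditions: the budget
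is exhausted, and the spending $s_J(p)=\tilde p_Jy_J(p)$ is proportional to
$(c_Jy_J(p))^\rho$. Put $U_i(p)=u_i(y(p))$ and $k=\rho/(1-\rho)$. Then for
$J\in\JJ_i$,
\begin{equation}\label{eq: demand}
\frac{s_J(p)}{b_i}=\left(\frac{c_Jy_J(p)}{U_i(p)}\right)^{\rho}
=\left(\frac{b_ic_J}{\tilde p_JU_i(p)}\right)^{k}.
\end{equation}
The second expression comes from substituting $y_J=s_J/\tilde p_J$ in the
first and solving for $s_J/b_i$.

The demand of agent $i$ for good $j$ is
$x_{ij}(p)=\sum_{J\in\JJ_i}a_{Jj}y_J(p)$, and the excess demand is
$z_j(p)=\sum_Ja_{Jj}y_J(p)-1\ge-1$. All budgets are spent, so
\begin{equation}\label{eq: Walras}
\sum_Js_J(p)=1\qquad\text{and}\qquad\sum_jp_jz_j(p)=0.
\end{equation}

\begin{definition}[{\cite[Definition 1]{ARY14}}]\label{def: approx}
A pair $(p,x)$ is a \emph{$\delta$-approximate equilibrium} if
\begin{itemize}
\item[P1.] $x=x(p)$;
\item[P2.] $z_j(p)\le\delta$ for every good $j$;
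\item[P3.] $p_j\le\delta$ for every good $j$ with $z_j(p)<-\delta$.
\end{itemize}
\end{definition}

\section{The T\^{a}tonnement Process}\label{sec: process}

Fix $\veps\in(0,1)$ and a strictly positive $p^0\in B$. At time $t$ the
agents respond with $x^{t+1}=x(p^t)$, and the prices move
by~\eqref{eq: rule}. Since $z_j\ge-1$, the prices stay strictly positive.
By~\eqref{eq: Walras}, they stay in $B$.

We compare the process with a fixed equilibrium. Its existence is classical,
and the appendix recalls the proof.

\begin{lemma}[\cite{EG59,Eis61}]\label{lm: equilibrium}
There is an admissible $p^*$ such that $z_j(p^*)\le0$ for all $j$, with
equality whenever $p_j^*>0$.
\end{lemma}

Write $y^*,s^*,z^*$ for $y(p^*),s(p^*),z(p^*)$, and let
$\sigma=\min_Js_J^*\in(0,1]$. The dual Eisenberg-Gale objective on $B$, and
its gap, are
$$
\phi(p)=\sum_ib_i\ln U_i(p),\qquad\Delta(p)=\phi(p)-\phi(p^*).
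$$

\section{Preliminary Results}\label{sec: preliminary}

We use the following constants, which depend only on the market:
$$
\alpha=\max\Bigl\{2,\ 1-\rho,\ \frac1{1-\rho}\Bigr\},\qquad
\gamma=1-\frac1\alpha,\qquad
R=\frac4{\sigma^2},\qquad
\lambda=\frac1{2\alpha R^2}.
$$
Since $1+k=1/(1-\rho)$, we have $\alpha\ge\max\{1+k,|k|\}$ and
$\gamma=\max\{\frac12,\rho,-k\}<1$. For $r>0$, let $h_r(\xi)=(\xi^r-1)/r$. On
$(0,R]$ we have $h_\gamma''(\xi)=-\xi^{\gamma-2}/\alpha\le-2\lambda$, so by
Taylor's theorem,
\begin{equation}\label{eq: Taylor}
h_\gamma(\xi)\le(\xi-1)-\lambda(\xi-1)^2\qquad\text{for }0<\xi\le R.
\end{equation}

The next lemma is our main tool.

\begin{lemma}\label{lm: compare}
For all admissible $p$ and $q$,
\begin{align}
\phi(q)-\phi(p)&\le\sum_Js_J(p)\,h_\alpha(\tilde p_J/\tilde q_J),\tag{A}\\
\phi(q)-\phi(p)&\le\sum_Js_J(p)\,h_\gamma\bigl(y_J(q)/y_J(p)\bigr),\tag{B}\\
\phi(p)-\phi(q)&\le\sum_Js_J(p)\,h_\gamma(\tilde q_J/\tilde p_J).\tag{C}
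\end{align}
\end{lemma}

\begin{proof}
Fix an agent $i$, and let
$M_r(\xi)=\bigl(\sum_{J\in\JJ_i}\frac{s_J(p)}{b_i}\xi_J^r\bigr)^{1/r}$ be the
power mean weighted by its spending at $p$. Dividing~\eqref{eq: demand} at
$q$ by~\eqref{eq: demand} at $p$ gives
$$
\frac{s_J(q)}{s_J(p)}
=\left(\frac{\tilde p_J}{\tilde q_J}\cdot\frac{U_i(p)}{U_i(q)}\right)^k
=\left(\frac{y_J(q)}{y_J(p)}\cdot\frac{U_i(p)}{U_i(q)}\right)^\rho.
$$
The weighted average of the left-hand side is
$\sum_{J\in\JJ_i}s_J(q)/b_i=1$. Hence, with ratios of vectors taken
coordinatewise,
\begin{equation}\label{eq: means}
\frac{U_i(q)}{U_i(p)}=M_k(\tilde p/\tilde q)=M_\rho\bigl(y(q)/y(p)\bigr)
=\frac1{M_{-k}(\tilde q/\tilde p)}.
\end{equation}
Power means are non-decreasing in the exponent, and the logarithm is at most
$h_{r'}$ for every $r'>0$. So if $r\le r'$ and $r'>0$, then
$$
b_i\ln M_r(\xi)\le b_i\,h_{r'}\bigl(M_{r'}(\xi)\bigr)
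=\sum_{J\in\JJ_i}s_J(p)\,h_{r'}(\xi_J).
$$
Apply this to the three means in~\eqref{eq: means}, with $(r,r')$ equal to
$(k,\alpha)$, $(\rho,\gamma)$, and $(-k,\gamma)$, and sum over the agents.
\end{proof}

\section{Nested CES-Leontief Utilities}\label{sec: nested}

In the next three claims, $p\in B$ is strictly positive, $z=z(p)$, and $q$ is
the next price vector, $q_j=p_j(1+\veps z_j)$. The claims use (A), (B), and
(C), in that order.

\begin{claim}\label{cl: monotone}
If $\veps<1/\alpha$, then $\phi(q)\le\phi(p)$.
\end{claim}

\begin{proof}
Put $\theta=\alpha\veps<1$. Bernoulli's inequality gives
$(1+\veps z_j)^\alpha\ge1+\theta z_j>0$, and expanding the product gives
$(1+\theta z_j)(1+(1-\theta)z_j)\ge1+z_j$. Therefore
$$
(1+z_j)(1+\veps z_j)^{-\alpha}\le1+(1-\theta)z_j.
$$
The ratio $\tilde q_J/\tilde p_J$ is the average of the numbers
$1+\veps z_j$ with weights $a_{Jj}p_j/\tilde p_J$. By convexity of
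$\xi^{-\alpha}$,
\begin{align*}
\sum_Js_J(p)\left(\frac{\tilde p_J}{\tilde q_J}\right)^\alpha
&\le\sum_J\sum_jy_J(p)\,a_{Jj}p_j(1+\veps z_j)^{-\alpha}\\
&=\sum_jp_j(1+z_j)(1+\veps z_j)^{-\alpha}
\le\sum_jp_j\bigl(1+(1-\theta)z_j\bigr)=1,
\end{align*}
where the last step is~\eqref{eq: Walras}. So the right-hand side of (A) is
at most $0$.
\end{proof}

We now measure costs and quantities relative to the equilibrium, by
$v_J=\tilde p_J/\tilde p_J^*$ and $w_J=y_J(p)/y_J^*$. Notice that
\begin{equation}\label{eq: average}
z_j-z_j^*=\sum_Ja_{Jj}y_J^*\,(w_J-1),\qquad\text{where}\quad
\sum_Ja_{Jj}y_J^*=1+z_j^*\le1.
\end{equation}

\begin{claim}\label{cl: progress}
If $\veps\le\lambda$, then
$\sum_jp_j^*\ln(q_j/p_j)\ge\veps\cdot\min\{\Delta(p),1\}$.
\end{claim}

\begin{proof}
If $p_j^*>0$, then $z_j^*=0$, so~\eqref{eq: average} writes $z_j$ as an
average of the numbers $w_J-1$. By concavity of the logarithm,
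\begin{equation}\label{eq: Jensen}
\sum_jp_j^*\ln(1+\veps z_j)
\ge\sum_j\sum_Jp_j^*a_{Jj}y_J^*\ln\bigl(1+\veps(w_J-1)\bigr)
=\sum_Js_J^*\ln\bigl(1+\veps(w_J-1)\bigr).
\end{equation}
Let $\bar w_J=\min\{w_J,R\}$. Using $\ln(1+\xi)\ge\xi-\xi^2$ for
$\xi\ge-\frac12$, and then~\eqref{eq: Taylor} with $\veps\le\lambda<\frac12$,
we get
$$
\ln\bigl(1+\veps(w_J-1)\bigr)\ge\ln\bigl(1+\veps(\bar w_J-1)\bigr)
\ge\veps(\bar w_J-1)-\veps^2(\bar w_J-1)^2\ge\veps\,h_\gamma(\bar w_J).
$$
It remains to show that
$\sum_Js_J^*h_\gamma(\bar w_J)\ge\min\{\Delta(p),1\}$. If $\bar w=w$, the sum
is at least $\Delta(p)$, by (B) for the pair $(p^*,p)$. Otherwise some
$\bar w_J$ equals $R$, and the sum is at least
$(\sigma R^\gamma-1)/\gamma\ge1$, because $R^\gamma\ge\sqrt R=2/\sigma$.
\end{proof}

\begin{claim}\label{cl: gap}
Let $\mu=\lambda\sigma/(16\alpha)^2$ and $\delta\in(0,1]$. If
$\Delta(p)\le\mu\delta^2$, then $(p,x(p))$ is a $\delta$-approximate
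equilibrium.
\end{claim}

\begin{proof}
We have $\sum_Js_J^*v_J=\sum_Jy_J^*\tilde p_J=1-\sum_jp_j|z_j^*|$. In
particular, $v_J\le1/\sigma\le R$ for every $J$. Thus (C) for the pair
$(p^*,p)$, together with~\eqref{eq: Taylor}, gives
\begin{equation}\label{eq: growth}
\Delta(p)\ge-\sum_Js_J^*h_\gamma(v_J)
\ge\sum_jp_j|z_j^*|+\lambda\sum_Js_J^*(v_J-1)^2.
\end{equation}
Hence $|v_J-1|\le\delta/(16\alpha)$, and so $|\ln v_J|\le\delta/(8\alpha)$,
for every $J$. By~\eqref{eq: means}, the ratio $W_i=U_i(p)/U_i(p^*)$ is a
mean of the numbers $1/v_J$, so $|\ln W_i|\le\delta/(8\alpha)$ as well.
By~\eqref{eq: demand}, $w_J=v_J^{-1-k}W_i^{-k}$ for $J\in\JJ_i$. Therefore
$|\ln w_J|\le\delta/4$, and $|w_J-1|\le\delta/2$. Now~\eqref{eq: average}
yields $|z_j-z_j^*|\le\delta/2$ for every $j$.

Since $z_j^*\le0$, this proves P2. If $z_j<-\delta$, then
$|z_j^*|>\delta/2$, and~\eqref{eq: growth} gives
$p_j\le2\Delta(p)/\delta\le\delta$. This proves P3.
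\end{proof}

The main theorem follows by telescoping.

\begin{theorem}\label{thm: main}
Let $\kappa_1=1/\lambda=32\alpha/\sigma^4$ and
$\kappa_2=1/\mu=2^{13}\alpha^3/\sigma^5$; both depend only on $a,b,c,\rho$.
Suppose that $0<\veps\le1/\kappa_1$. Then for every strictly positive
$p^0\in B$, every $\delta\in(0,1]$, and every
$$
T\ge\frac{\kappa_2\ln(1/p^0_{\min})}{\veps\,\delta^2},
$$
the pair $(p^T,x^{T+1})$ is a $\delta$-approximate equilibrium. In
particular, this holds for every
$T\ge\kappa_2\ln(1/p^0_{\min})/(\veps^2\delta^3)$.
\end{theorem}

\begin{proof}
Since $\veps\le\lambda<1/\alpha$, Claim~\ref{cl: monotone} gives
$\Delta(p^t)\ge\Delta(p^T)$ for all $t\le T$. Summing
Claim~\ref{cl: progress} over $t=0,\dots,T-1$, and using $p_j^T\le1$,
$$
\veps T\cdot\min\{\Delta(p^T),1\}\le\sum_jp_j^*\ln\frac{p_j^T}{p_j^0}
\le\ln\frac1{p^0_{\min}}.
$$
So $\min\{\Delta(p^T),1\}\le\mu\delta^2<1$, and Claim~\ref{cl: gap} applies
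to $p^T$.
\end{proof}

\paragraph{Remark.}
The statement in~\cite{ARY14} reads ``every $\delta>0$'', but an upper bound
on $\delta$ is implicit in it. For $\delta>1$, Theorem~\ref{thm: main} can be
applied with $\delta=1$, and a bound that keeps shrinking like $\delta^{-3}$
is false. To see this, fix $\veps$, take one agent with utility
$(1/x_1+1/x_2)^{-1}$, and start from $p^0=(\eta,1-\eta)$. Here
$x_1(p)=1/(p_1+\sqrt{p_1p_2})$. As $\eta\to0$, we get
$p_1^1=\Theta(\eta^{1/2})$ and $z_1(p^1)=\Theta(\eta^{-1/4})$, whereas the
bound would allow $T=1$ with $\delta=\Theta(\ln^{1/3}(1/\eta))$.

\section{Additional Results}\label{sec: additional}

This section is not needed for Theorem~\ref{thm: main}. We first bound
$\sigma$ in terms of the input. Let $a_{\min},a_{\max}$ be the smallest and
largest positive $a_{Jj}$, define $c_{\min},c_{\max}$ likewise, and put
$$
\beta=\min_i\frac{b_i}{|\JJ_i|},\qquad
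\tau=\beta\cdot\frac{a_{\min}}{a_{\max}}\cdot\frac{c_{\min}}{c_{\max}}.
$$

\begin{proposition}
We have $\sigma\ge\tau^\alpha$. So for fixed $\rho$, the constants $\kappa_1$
and $\kappa_2$ are bounded by polynomials in $1/\tau$.
\end{proposition}

\begin{proof}
Every object $J$ satisfies $\tilde p_J^*\le a_{\max}$ and
$y_J^*\le1/a_{\min}$. Each agent $i$ has an object $K$ with $s_K^*\ge\beta$,
and therefore with $y_K^*\ge\beta/a_{\max}$ and
$\tilde p_K^*\ge\beta a_{\min}$. For $J\in\JJ_i$,
Equation~\eqref{eq: demand} gives
$$
\frac{s_J^*}{s_K^*}=\left(\frac{c_Ky_K^*}{c_Jy_J^*}\right)^{-\rho}
=\left(\frac{c_J\tilde p_K^*}{c_K\tilde p_J^*}\right)^k.
$$
Both fractions in parentheses are at least $\tau$, and one of the exponents
$-\rho,k$ lies in $(0,\alpha-1]$. Since $\tau\le\beta\le1$, we get
$s_J^*\ge\beta\tau^{\alpha-1}\ge\tau^\alpha$.
\end{proof}

When the objects are complements, the step size need not depend on the
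market.

\begin{proposition}
If $\rho<0$, then the conclusion of Theorem~\ref{thm: main} holds for every
$\veps\in(0,1)$.
\end{proposition}

\begin{proof}
Here $k<0$, so the proof of (A) works with $1$ in place of $\alpha$, and so
does the proof of Claim~\ref{cl: monotone}. Next,
$\ln(1+\veps(w_J-1))\ge\veps\ln w_J$ by concavity. The geometric mean is at
least the mean of exponent $\rho<0$, so~\eqref{eq: means} for the pair
$(p^*,p)$ gives $\sum_Js_J^*\ln w_J\ge\Delta(p)$. By~\eqref{eq: Jensen}, the
conclusion of Claim~\ref{cl: progress} follows. Claim~\ref{cl: gap} does not
involve $\veps$, so the proof of the theorem is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK12}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: a meta-algorithm and applications.
\emph{Theory of Computing}, 8:121--164, 2012.

\bibitem{ARY14}
N.~Avigdor-Elgrabli, Y.~Rabani, and G.~Yadgar.
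Convergence of t\^{a}tonnement in Fisher markets.
arXiv:1401.6637, 2014.

\bibitem{Che14}
Y.~K. Cheung.
\emph{Analyzing Tatonnement Dynamics in Economic Markets}.
PhD thesis, New York University, 2014.

\bibitem{CCD13}
Y.~K. Cheung, R.~Cole, and N.~Devanur.
Tatonnement beyond gross substitutes? Gradient descent to the rescue.
In \emph{Proc.\ STOC}, 2013.

\bibitem{CCR12}
Y.~K. Cheung, R.~Cole, and A.~Rastogi.
Tatonnement in ongoing markets of complementary goods.
In \emph{Proc.\ EC}, 2012.

\bibitem{CCT18}
Y.~K. Cheung, R.~Cole, and Y.~Tao.
Dynamics of distributed updating in Fisher markets.
In \emph{Proc.\ EC}, 2018.

\bibitem{CL26}
C.-N. Chu and Y.-H. Li.
Multiplicative gradient method for log-homogeneous optimization: a unified
mirror-descent framework.
arXiv:2610.16335, 2026.

\bibitem{CF08}
R.~Cole and L.~Fleischer.
Fast-converging tatonnement algorithms for one-time and ongoing market
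problems.
In \emph{Proc.\ STOC}, 2008.

\bibitem{Cov84}
T.~M. Cover.
An algorithm for maximizing expected log investment return.
\emph{IEEE Transactions on Information Theory}, 30(2):369--373, 1984.

\bibitem{CT84}
I.~Csisz\'ar and G.~Tusn\'ady.
Information geometry and alternating minimization procedures.
\emph{Statistics and Decisions}, Supplement 1:205--237, 1984.

\bibitem{Eis61}
E.~Eisenberg.
Aggregation of utility functions.
\emph{Management Science}, 7(4):337--350, 1961.

\bibitem{EG59}
E.~Eisenberg and D.~Gale.
Consensus of subjective probabilities: the pari-mutuel method.
\emph{Annals of Mathematical Statistics}, 30(1):165--168, 1959.

\bibitem{GZG23}
D.~Goktas, J.~Zhao, and A.~Greenwald.
T\^{a}tonnement in homothetic Fisher markets.
arXiv:2306.04890, 2023.

\bibitem{HSSW97}
D.~P. Helmbold, R.~E. Schapire, Y.~Singer, and M.~K. Warmuth.
A comparison of new and old algorithms for a mixture estimation problem.
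\emph{Machine Learning}, 27:97--119, 1997.

\bibitem{Ius92}
A.~N. Iusem.
A short convergence proof of the EM algorithm for a specific Poisson model.
\emph{Brazilian Journal of Probability and Statistics}, 6:57--67, 1992.

\bibitem{NGK24}
T.~Nan, Y.~Gao, and C.~Kroer.
On the convergence of t\^{a}tonnement for linear Fisher markets.
arXiv:2406.12526, 2024.

\bibitem{OLL17}
L.~Orseau, T.~Lattimore, and S.~Legg.
Soft-Bayes: Prod for mixtures of experts with log-loss.
In \emph{Proc.\ ALT}, 2017.

\bibitem{Wal74}
L.~Walras.
\emph{\'El\'ements d'\'economie politique pure}.
Corbaz, 1874.

\bibitem{Zha23}
R.~Zhao.
Convergence rate analysis of the multiplicative gradient method for PET-type
problems.
\emph{Operations Research Letters}, 2023. arXiv:2109.05601.

\end{thebibliography}

\appendix
\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma~\ref{lm: equilibrium}]
Consider the Eisenberg-Gale program
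$$
\max\Bigl\{\sum_ib_i\ln u_i(y):\ y\ge0,\quad
\sum_Ja_{Jj}y_J\le1\text{ for all }j\Bigr\}.
$$
The feasible region is compact and contains a strictly positive point
$\hat y$. So a maximizer $y^*$ exists, and $u_i(y^*)>0$ for all $i$. Every
$y_J^*$ is positive. For $\rho<0$, this follows from $u_i(y^*)>0$. For
$\rho>0$, if $y_J^*=0$, then moving to $(1-\theta)y^*+\theta\hat y$ for small
$\theta>0$ would gain $\Omega(\theta^\rho)$ and lose only $O(\theta)$.

The objective is thus differentiable at $y^*$, and the constraints are
linear. Hence there are Lagrange multipliers $p_j^*\ge0$, vanishing on the
slack supply constraints, such that
$$
\tilde p_J^*\,y_J^*=b_i\left(\frac{c_Jy_J^*}{u_i(y^*)}\right)^\rho
\qquad\text{for all }i\text{ and }J\in\JJ_i.
$$
So every object has positive cost, and agent $i$ spends exactly $b_i$, in
amounts proportional to $(c_Jy_J^*)^\rho$. These are the conditions that
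characterize $y(p^*)$, so $y^*=y(p^*)$. Finally, complementary slackness
gives
$\sum_jp_j^*=\sum_jp_j^*\sum_Ja_{Jj}y_J^*=\sum_J\tilde p_J^*y_J^*=1$.
\end{proof}

\end{document}
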